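\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tcov}{\tau_{\rm cov}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The optimal exponent for linear cover time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every large enough $C$, on the exponential scale, no simple graph on $n$ vertices is more likely than the complete graph to be covered by a random walk in $Cn$ steps.

In particular, this probability is at most $\exp(-e^{-C}n)$ for large $n$, which answers a question of Dubroff and Kahn. The same holds for every stationary reversible Markov chain. For graphs of maximal degree $D\ge3$ we show that the optimal exponent is $\exp(-(\frac{D-2}{D-1}+o(1))C)$.
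\end{abstract}

\maketitle

\section{Introduction}

Consider a simple random walk $X_0,X_1,\ldots$ on a connected simple graph $G$ whose vertex set $V$ has size $n\ge2$. Its \emph{cover time} $\tcov$ is the least $t$ with $\{X_0,\ldots,X_t\}=V$. For $\lambda>0$ and $C>1$ put
$$J(\lambda)=(1+\lambda)\log(1+\lambda)-\lambda\log\lambda,\qquad
\alpha(C)=\max_{\lambda>0}\big\{J(\lambda)-C\log(1+\lambda)\big\}.$$
We prove the following.

\begin{theorem}\label{mainthm}
There is an absolute constant $C_0$ such that for every $C\ge C_0$, every connected simple graph on $n$ vertices and every starting vertex $v$,
\begin{equation}\label{graphbound}
\P_v(\tcov\le Cn)\le 10Cn^3e^{-\alpha(C)n}.
\end{equation}
Every irreducible reversible Markov chain on $n$ states, started from its stationary distribution $\pi$, satisfies
\begin{equation}\label{chainbound}
\P_\pi(\tcov\le Cn)\le 10Cn\,e^{-\alpha(C)n}.
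\end{equation}
The exponent is optimal: on the complete graph, $\P_v(\tcov\le Cn)=e^{-\alpha(C)n+o(n)}$ for each fixed $C>1$.
\end{theorem}

The maximum defining $\alpha(C)$ is attained at the unique solution $\lambda_C$ of
$$(1+\lambda)\log(1+1/\lambda)=C,$$
and $\alpha(C)\sim\lambda_C\sim e^{-C}$ as $C\to\infty$. The choice $\lambda=e^{-C}$ shows that $\alpha(C)>e^{-C}$. So for fixed $C\ge C_0$ and large $n$, both probabilities are at most $\exp(-e^{-C}n)$.

Neither the restriction on $C$ nor the stationary start can be dropped. A walk from the end of a path covers it in $n$ steps with probability at least $2^{-n}$, whereas $\alpha(C)\to1$ as $C\downarrow1$. A walk with constant drift along a path is reversible, and from the appropriate end it typically covers in linear time.

Since $C$ may depend on $n$, the theorem also applies well beyond linear time. For example, for large $n$ and in both settings,
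\begin{equation}\label{nlogn}
\P(\tcov\le n\log n-n\log\log n-2n)\le n^{-3}.
\end{equation}

A bound on the degrees improves the exponent, and we can say by how much. Let
$$\alpha_D(C)=\liminf_{n\to\infty}-\frac1n\log\max_{G,v}\P_v(\tcov\le Cn),$$
where $G$ ranges over connected simple graphs with $n$ vertices and degrees at most $D$.

\begin{theorem}\label{degthm}
For each fixed $D\ge3$, as $C\to\infty$,
$$\alpha_D(C)=\exp\Big(-\Big(\frac{D-2}{D-1}+o(1)\Big)C\Big).$$
\end{theorem}

On the complete graph the cover time is a sum of independent variables, and everything can be computed. On a general graph one can try inclusion--exclusion over the set of missed vertices, but the resulting sum has heavy cancellation. Our approach is to replace the walk by a Poisson collection of loops, for which the same sum is a single Gaussian integral.

Let $P$ be an irreducible reversible transition matrix on $V$ and let $\lambda>0$. A \emph{loop} of length $k\ge1$ is a sequence $(x_0,\ldots,x_{k-1})\in V^k$, and its \emph{weight} is
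$$\frac{(1+\lambda)^{-k}}{2k}\,P(x_0,x_1)P(x_1,x_2)\cdots P(x_{k-1},x_0).$$
The \emph{loop soup} is the Poisson process of loops with these intensities. Write $q_\lambda(P)$ for the probability that every vertex lies on some loop of the soup.

\begin{lemma}\label{mainlem}
There is an absolute constant $\lambda_0>0$ such that for all $0<\lambda\le\lambda_0$ and every irreducible reversible $P$ on $n$ states,
$$q_\lambda(P)\le e^{-nJ(\lambda)}.$$
\end{lemma}

Theorem \ref{mainthm} follows by closing a covering trajectory into a loop. To prove the Lemma we split the Gaussian field into three parts according to the spectrum of $P$, and integrate them out in turn. The negative eigenvalues make covering easier. Since the diagonal of $P$ is nonnegative, the positive eigenvalues more than compensate for this at each vertex. What remains comes from eigenvalues near $1$, and the Brascamp--Lieb inequality reduces it to a one-dimensional integral.

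We leave two questions open. The first is to find the least admissible $C_0$, and the optimal exponent below it. There our theorem gives only the lower bound $\alpha(C_0)$, by monotonicity. The second is whether the polynomial factor in \eqref{graphbound}, which matters only when $ne^{-C}=O(\log n)$, can be replaced by a constant.

\subsection{Related Works}

Benjamini, Gurel-Gurevich and Morris \cite{BGM} proved that $\alpha_D(C)>0$, and conjectured that for simple graphs the exponent need not depend on $D$. Yehudayoff \cite{Y} confirmed this for trees, and Dubroff and Kahn \cite{DK} proved it in general. Dubroff and Kahn give no explicit exponent, and they ask for a reasonable one. They suggest that the complete graph may be roughly extremal for large $C$, and they point out that the path beats it at $C=1$. Theorem \ref{mainthm} shows that its exponent is exactly extremal. Their method also treats reversible chains in which a positive fraction of the states have comparable stationary masses.

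Aldous \cite{A} proved that the expected cover time of a graph from stationarity is at least $cn\log n$, and Feige \cite{F} obtained $(1-o(1))n\log n$ from any starting vertex. Inequality \eqref{nlogn} implies Feige's bound and extends it to all stationary reversible chains. The exponent $\alpha(C)$ for the complete graph is the classical one for the coupon collector; see for example \cite{AC}.

Gaussian fields were brought into the study of cover times by Ding, Lee and Peres \cite{DLP}; see also \cite{Z}. Loop soups were introduced by Lawler and Werner \cite{LW}. The determinant formula \eqref{det} and the relation between this soup and the Gaussian free field are due to Le Jan \cite{LJ}. We use the Brascamp--Lieb inequality in the form given by Chen, Dafnis and Paouris \cite{CDP}. Lemma \ref{meanfield} and its proof are adapted from the mean field bounds of Lacker, Mukherjee and Yeung \cite{LMY}.

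\section{Proof of the main Theorem}

Let $\Pi$ be the matrix all of whose rows equal $\pi$. For an integer $k\ge2$ let
$$P_k=\big(1-\tfrac1k\big)P+\tfrac1k\Pi.$$
This chain is again reversible with respect to $\pi$.

\begin{lemma}\label{closing}
For every $\lambda>0$, the chain $P$ satisfies $\P_\pi(\tcov<k)\le 6k(1+\lambda)^kq_\lambda(P_k)$.
\end{lemma}
\begin{proof}
Consider the total $P_k$-weight of the loops of length $k$ which contain every vertex. Expand the product of the $k$ transition probabilities, and keep the $k$ terms in which $\Pi$ occurs exactly once. By cyclic symmetry each of these terms, summed over the loops, gives $\frac1k(1-\frac1k)^{k-1}\P_\pi(\tcov<k)$. The total weight is therefore at least
$$\mu=\frac{(1+\lambda)^{-k}}{2ek}\,\P_\pi(\tcov<k).$$
As $\mu\le0.1$, we get $q_\lambda(P_k)\ge1-e^{-\mu}\ge0.95\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
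Choose $C_0\ge10$ so that $\lambda_C\le\min(\lambda_0,0.1)$ for $C\ge C_0$. Lemmas \ref{mainlem} and \ref{closing}, with $\lambda=\lambda_C$ and $k=\lfloor Cn\rfloor+1$, give
$$\P_\pi(\tcov\le Cn)\le6(Cn+1)(1+\lambda)^{Cn+1}e^{-nJ(\lambda)}\le10Cn\,e^{-\alpha(C)n}.$$
This is \eqref{chainbound}. In a connected simple graph $\pi(v)\ge n^{-2}$, so \eqref{graphbound} follows.

On the complete graph, $\tcov$ is a sum of independent geometric variables with parameters $p_j=j/(n-1)$, $1\le j\le n-1$. Hence
$$\E(1+\lambda)^{-\tcov}=\prod_j\frac{p_j}{p_j+\lambda}=e^{-nJ(\lambda)+o(n)},$$
and Markov's inequality gives the upper bound. For the lower bound take $1<C'<C$ and tilt the measure by $(1+\lambda)^{-\tcov}$, where $\lambda=\lambda_{C'}$. The summands remain independent and geometric, now with parameters $(p_j+\lambda)/(1+\lambda)$. Their sum has mean $C'n+O(1)$ and variance $O(n)$. Undoing the tilt gives
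$$\P(|\tcov-C'n|\le n^{2/3})=e^{-\alpha(C')n+o(n)}.$$
Now let $C'\uparrow C$, using that $\alpha$ is convex and hence continuous.
\end{proof}

\section{Proof of the main Lemma}

Throughout, $Z$ is a standard normal variable and Gaussian vectors are centered unless a mean is specified. Inequalities between symmetric matrices refer to quadratic forms, and functions of such matrices act on the eigenvalues. We assume $\lambda<1/2$. The main notation is collected at the end of the paper.

Define the symmetric matrices
$$S(x,y)=\frac1{1+\lambda}\sqrt{\frac{\pi(x)}{\pi(y)}}\,P(x,y),\qquad
\Gamma=(\Id-S)^{-1},\qquad K=\Gamma-\Id.$$
Since $\|S\|\le1/(1+\lambda)$, the eigenvalues of $K$ lie in $(-\frac12,\frac1\lambda]$. Write $K=K_3+K_2-K_1$, where
$$K_1=\max(-K,0),\qquad K_2=\min(\max(K,0),2),\qquad K_3=\max(K-2,0).$$
These are positive semidefinite, with norms at most $\frac12$, $2$ and $\frac1\lambda-2$. Let $\chi,\xi,\zeta$ be independent Gaussian vectors with covariances $K_1,K_2,K_3$ respectively, and let $U(w)=e^{-w^2/2}$ for complex $w$.

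\begin{lemma}\label{representation}
Let $\Psi=\zeta+\xi+i\chi$. For any numbers $\theta_x\in[0,1]$,
$$q_\lambda(P)\le\E\prod_{x\in V}\big|1-\theta_xU(\Psi_x)\big|.$$
\end{lemma}
\begin{proof}
A subscript $B\subset V$ will denote a principal submatrix. The loops contained in $B$ have total weight $\sum_k\frac1{2k}\operatorname{tr}\big((S_B)^k\big)=-\frac12\log\det(\Id-S_B)$. Let $\mathcal V$ be the set of vertices missed by the soup. By Jacobi's identity for complementary minors,
\begin{equation}\label{det}
\P(B\subset\mathcal V)=\Big(\frac{\det(\Id-S)}{\det(\Id-S_{V\setminus B})}\Big)^{1/2}=(\det\Gamma_B)^{-1/2}.
\end{equation}
On the other hand $U(w)=\E e^{iZw}$. So if $\mathbf Z$ is an independent standard Gaussian vector indexed by $B$, then
\begin{equation}\label{fourier}
\E\prod_{x\in B}U(\Psi_x)=\E e^{i\sum_{x\in B}\mathbf Z_x\Psi_x}=\E e^{-\langle\mathbf Z,K_B\mathbf Z\rangle/2}=\det(\Id+K_B)^{-1/2}.
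\end{equation}
Fubini's theorem applies here because $\|K_1\|\le\frac12$. Thus \eqref{det} and \eqref{fourier} agree, and expanding the products gives
$$\P(\mathcal V=\emptyset)\le\E\prod_x(1-\theta_x1_{\{x\in\mathcal V\}})=\E\prod_x(1-\theta_xU(\Psi_x)).\qedhere$$
\end{proof}

To see where $J$ comes from, let $F(y)=-\log(1-U(y))$ for real $y$. Then
\begin{equation}\label{variational}
J(\lambda)=\min_y\{F(y)+\lambda y^2/2\},
\end{equation}
with the minimum at $y^2/2=\log(1+1/\lambda)$. If all entries of $P$ are $1/n$, then all the $\Psi_x$ equal a single real Gaussian of variance $1/(\lambda n)$, and \eqref{variational} is the exponent given by Laplace's method.

For a vertex $x$ write
$$a=K_1(x,x),\quad b=K_2(x,x),\quad a'=(K_1^2)(x,x),\quad b'=(K_2^2)(x,x),\quad\delta=b-a.$$
The net variance $\delta$ works against covering $x$. The next Claim shows that it controls all second order quantities.

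\begin{claim}\label{moments}
We have $0\le a\le\frac14$, $0\le\delta\le b\le2$, $b'\le4$ and $a^2+b^2\le a'+b'\le18\delta$.
\end{claim}
\begin{proof}
For $|s|<1$,
$$\max\Big(\frac{-s}{1-s},0\Big)\le\frac{1-s}4,\qquad
\min\Big(\frac s{1-s},2\Big)\ge s+\frac{s^2}2,\qquad
\Big|\min\Big(\frac s{1-s},2\Big)\Big|\le3|s|.$$
Hence $K_1\le(\Id-S)/4$, $K_2-K_1\ge S+S^2/2$ and $K_1^2+K_2^2\le9S^2$. Take diagonal entries and use $S(x,x)\ge0$. The remaining inequalities are immediate.
\end{proof}

We integrate out $\chi$ and $\xi$ with the following estimate. Call $f\in C^2(\R)$ \emph{$\Delta$-tame} if $f''$ is bounded and $f''\ge-0.95/\Delta$.

\begin{lemma}\label{meanfield}
Let $Y$ be a Gaussian vector with covariance $L\le\Delta\Id$ and let the functions $f_x$ be $\Delta$-tame. There is $m\in\R^V$ such that
$$-\log\E e^{-\sum_xf_x(Y_x)}\ge\sum_x\Big\{\frac{m_x^2}{2\Delta}+\E\big[f_x-10(L^2)(x,x)(f_x'')^2\big](m_x+Y_x)\Big\}.$$
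If every $f_x$ is even, one may take $m=0$.
\end{lemma}
\begin{proof}
Write $Y=L^{1/2}\mathbf Z$ with $\mathbf Z$ standard, and let $H(w)=|w|^2/2+\sum_xf_x((L^{1/2}w)_x)$. Then $\nabla^2H\ge\Id/20$. By the Bakry--\'Emery criterion \cite{BE}, the probability measure $\nu$ with density proportional to $e^{-H}$ satisfies the logarithmic Sobolev inequality
\begin{equation}\label{lsi}
\int\log\frac{d\mu}{d\nu}\,d\mu\le10\int\Big|\nabla\log\frac{d\mu}{d\nu}\Big|^2d\mu.
\end{equation}
Let $u$ minimize the strongly convex function $u\mapsto\E H(u+\mathbf Z)$. If the $f_x$ are even then $u=0$. Take $\mu$ to be the law of $u+\mathbf Z$ and put $m=L^{1/2}u$, so that $|u|^2\ge|m|^2/\Delta$. The left side of \eqref{lsi} equals
$$\frac{|u|^2}2+\sum_x\E f_x(m_x+Y_x)+\log\E e^{-\sum_xf_x(Y_x)}.$$
The gradient on the right side is $u+L^{1/2}(f_x'(m_x+Y_x))_x$, which has mean zero by the choice of $u$. Its mean square is therefore $\sum_{x,y}L(x,y)c_{xy}$, where
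$$c_{xy}=\cov\big(f_x'(m_x+Y_x),f_y'(m_y+Y_y)\big).$$
With $Y'$ an independent copy of $Y$, the Gaussian covariance identity reads
$$c_{xy}=L(x,y)\int_0^1\E\Big[f_x''(m_x+Y_x)f_y''\big(m_y+tY_y+\sqrt{1-t^2}\,Y_y'\big)\Big]dt.$$
Bounding the product by the average of the two squares, we get
$$\sum_{x,y}L(x,y)c_{xy}\le\sum_x(L^2)(x,x)\,\E f_x''(m_x+Y_x)^2.\qedhere$$
\end{proof}

The next two Lemmas concern a single vertex, and use nothing about it except Claim \ref{moments}. All constants in them are absolute. For $s>-1$ put
$$U_s(y)=(1+s)^{-1/2}e^{-y^2/(2(1+s))},$$
so that $\E U(y+i\sqrt aZ)=U_{-a}(y)$ and $\E U_{-a}(y+\sqrt bZ)=U_\delta(y)$. Given $\theta\in(0,1]$ and real $y$, write
$$\rho=\theta U(y),\qquad r=\sqrt{2\log(1/\rho)}\ge|y|.$$
For complex $w$ with $|\theta U(w)|\le\frac12$, let $R(w)=-\log(1-\theta U(w))-\theta U(w)$. Then
\begin{equation}\label{Rbound}
|R^{(j)}(w)|=O\big((1+|w|)^j|\theta U(w)|^2\big),\qquad0\le j\le6.
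\end{equation}
We will also use the following consequence of applying the heat equation twice:
\begin{equation}\label{heat}
\Big|\E W(y+\sqrt\sigma Z)-W(y)-\frac\sigma2W''(y)\Big|\le\sigma^2\sup_{s\le\sigma}\E|W^{(4)}(y+\sqrt sZ)|.
\end{equation}
It holds for smooth $W$ if $W,\ldots,W^{(4)}$ are bounded, or if they are $O(e^{t^2})$ and $\sigma\le\frac14$.

\begin{lemma}\label{imaginary}
Let $\Lambda(y)$ be the supremum of $\E[f-10a'(f'')^2](\sqrt aZ)$ over all even $\frac12$-tame functions $f$ such that $f(t)\le-\log|1-\theta U(y+it)|$ for all real $t$. There are constants $A,\rho_0>0$ such that, for all $\theta$ and $y$:
\begin{enumerate}
\item $\Lambda(y)\ge\rho/12-A\sqrt\delta$;
\item if $\rho\le\rho_0$, then
$\Lambda(y)\ge g(y):=\theta U_{-a}(y)+R(y)-\frac a2R''(y)-A\delta\rho^{1.44}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $u=e^{t^2/2}$, so that $\theta U(y+it)=\rho ue^{-iyt}$. We use the convexity of the square and the bounds $\rho y^2\le\frac34$ and $t^2\le2(u-1)$ to get
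\begin{align*}
|1-\theta U(y+it)|^2&\le(1-\rho u)^2+\rho uy^2t^2
\le1-\rho+(u-1)^2+\tfrac32u(u-1)\\
&\le1-\rho+\tfrac56(u^3-1)\le(1-\rho/6)u^3.
\end{align*}
So we may take $f(t)=\rho/12-\frac34t^2$, and Claim \ref{moments} gives the bound.

(2) By taking $\rho_0$ small we may assume that $r$ is large. Let $v(t)=-\log|1-\theta U(y+it)|$. Take $\eta(t)\in[0,1]$ and $\beta(t)$ to be fixed smooth functions of $|t|-0.6r$ such that
\begin{itemize}
\item $\eta=1$ for $|t|\le0.6r+2$, and $\eta=0$ for $|t|\ge0.6r+3$;
\item $\beta=0$ for $|t|\le0.6r$, $0\le\beta''\le1.8$, and $\beta''=1.8$ for $|t|\ge0.6r+1$.
\end{itemize}
Set $f=\eta v-\beta$, where $\eta v=0$ off the support of $\eta$. On that support $|\theta U(y+it)|=e^{(t^2-r^2)/2}\le\rho^{0.6}$, so the first four derivatives of $\eta v$ are $O(r^4\rho^{0.6})$. Thus $f''\ge-1.9$, and $f$ is even and $\frac12$-tame.

To prove $f\le v$ it suffices to check that, for $|t|\ge0.6r+2$,
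$$0.9(|t|-0.6r-1)^2\ge\log2+\tfrac12\max(t^2-r^2,0).$$
Indeed, the left side is at most $\beta$ and the right side is at least $\max(-v,0)$. For $|t|\le r$ the inequality holds because $0.9>\log2$. For $|t|>r$ it holds when $r$ is large, because the quadratic form
$$0.9(t-0.6r)^2-\tfrac12(t^2-r^2)=0.4t^2-1.08tr+0.824r^2$$
is positive definite.

Let $W(t)=f(t)-\re\theta U(y+it)$. For $|t|\le0.6r$ this equals $\re R(y+it)$, so $W(0)=R(y)$ and $W''(0)=-R''(y)$. Moreover,
$$|W^{(4)}(t)|+f''(t)^2=\begin{cases}O(r^4\rho^2e^{t^2}),&|t|\le0.6r,\\ O(1+t^4\rho e^{t^2/2}),&|t|>0.6r.\end{cases}$$
Substitute $t=\sqrt sZ$ with $s\le\frac14$. Then $\E(1+t^8)e^{t^2}=O(1)$ and
$$\P(|t|>0.6r)\le2e^{-0.72r^2}=2\rho^{1.44}.$$
Using Cauchy--Schwarz on the term $t^4\rho e^{t^2/2}$, we find
$$\E\big[|W^{(4)}(t)|+f''(t)^2\big]=O(r^4\rho^2+\rho^{1.44}+\rho^{1.72})=O(\rho^{1.44}).$$
The claim now follows from \eqref{heat}, since $a^2\le a'\le18\delta$.
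\end{proof}

\begin{lemma}\label{real}
There is a constant $c>0$ such that for each vertex one can choose $\theta\in(0,1]$ and a $2$-tame function $h\le\Lambda$ with
\begin{equation}\label{compensation}
\E\big[h-10b'(h'')^2\big](y+\sqrt bZ)\ge\min(F(y),c)\qquad\text{for all }y\in\R.
\end{equation}
\end{lemma}
\begin{proof}
We keep the constant $A$ of Lemma \ref{imaginary} and decrease $\rho_0$ as needed. Define $\delta_0$ by $A\sqrt{\delta_0}=\rho_0/24$. Take $\theta=1$ if $\delta\le\delta_0$, and $\theta=\rho_0$ otherwise. Fix a smooth $\omega:[0,\infty)\to[0,1]$ which is $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and let
$$h(y)=\omega(\rho/\rho_0)\,g(y)+\big(1-\omega(\rho/\rho_0)\big)\rho_0^{3/2}.$$

Since $a\le\frac14$, we have $\theta U_{-a}(y)\ge\theta e^{-2y^2/3}\ge\rho^{4/3}$. By \eqref{Rbound}, it follows that $g\ge\frac12\rho^{4/3}$ when $\rho\le\rho_0$. In particular $g\ge\rho_0^{3/2}$ when $\rho_0/2\le\rho\le\rho_0$, so $h\le g\le\Lambda$ whenever $\rho\le\rho_0$. If $\rho>\rho_0$, then necessarily $\delta\le\delta_0$, and $\Lambda\ge\rho_0/24\ge h$. Thus $h\le\Lambda$ everywhere.

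For $\rho\le\rho_0$, differentiation gives $h''=O(r^2\rho)$ with a constant independent of $\rho_0$. Elsewhere $h''=0$. Writing $\bar\rho=\min(\rho,\rho_0)$, we obtain $h\ge\bar\rho^{3/2}$ and $|h''|\le\bar\rho^{0.9}$ for small $\rho_0$. So $h$ is $2$-tame, and
$$h-10b'(h'')^2\ge\tfrac12\bar\rho^{3/2}\ge\tfrac12(\rho_0U)^{3/2}.$$
From now on $\rho_0$ is fixed. On any bounded interval, the last display bounds the left side of \eqref{compensation} below by a positive constant which does not depend on the vertex. It remains to show that this side is at least $F(y)$ when $|y|$ exceeds an absolute constant.

Let $W=h-\theta U_{-a}$. For large $|y|$ we have $W=R-\frac a2R''-A\delta\rho^{1.44}$. Since $ab\le9\delta$, this gives
$$W+\frac b2W''=R+\frac\delta2R''-\frac{ab}4R^{(4)}+O(\delta e^{-0.7y^2})=R+O(\delta e^{-0.7y^2}).$$
Also $|W^{(4)}|+(h'')^2=O(e^{-0.7y^2})$ on all of $\R$. For $0\le s\le b\le\delta+\frac14$,
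$$\E e^{-0.7(y+\sqrt sZ)^2}\le\exp\Big(-\frac{y^2}{2(\frac57+s)}\Big)\le\exp\Big(-\frac{y^2}{2(\frac{27}{28}+\delta)}\Big)=o(1)\,U_\delta(y).$$
Here and below $o(1)$ tends to zero as $|y|\to\infty$, uniformly in the vertex. By \eqref{heat} and $b^2\le b'\le18\delta$, the left side of \eqref{compensation} is therefore at least
\begin{equation}\label{gain}
\theta U_\delta(y)+R(y)-o(1)\,\delta U_\delta(y).
\end{equation}
As $\delta\le2$, we have $U(y)/U_\delta(y)\le\exp(\delta/2-\delta y^2/6)$.

If $\theta=1$, we use this in the form $U_\delta-U\ge(1-e^{-\delta})U_\delta\ge\frac\delta3U_\delta$ for $|y|\ge3$. Then \eqref{gain} is at least $U+R=F$ for large $|y|$. If $\theta=\rho_0$, then $\delta>\delta_0$, and for large $|y|$ \eqref{gain} is at least $\frac12\rho_0U_\delta\ge2U\ge F$.
\end{proof}

It remains to integrate out $\zeta$. We use the Gaussian Brascamp--Lieb inequality \cite[Theorem 1(i)]{CDP}. It states that if $Y$ is a Gaussian vector with covariance $L\le\Delta\Id$ and positive variances, and the $\phi_x$ are nonnegative and measurable, then
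\begin{equation}\label{BL}
\E\prod_x\phi_x(Y_x)\le\prod_x\big(\E\phi_x(Y_x)^{p_x}\big)^{1/p_x},\qquad p_x=\frac\Delta{L(x,x)}\ge1.
\end{equation}
For $c>0$ define
$$Q_c(y)=\min_{w\in\R}\big\{\min(F(w),c)+(w-y)^2/4\big\}.$$

\begin{lemma}\label{slow}
Let $c>0$ and let $\lambda$ be small enough in terms of $c$. Every Gaussian vector $Y$ in $\R^V$ with covariance at most $(\frac1\lambda-2)\Id$ satisfies
$$\E e^{-\sum_xQ_c(Y_x)}\le e^{-nJ(\lambda)}.$$
\end{lemma}
\begin{proof}
Write $\Delta=\frac1\lambda-2$, $\ell=\log\frac1\lambda$ and $J=J(\lambda)=(1+o(1))\lambda\ell$. In this proof $o(1)$ refers to $\lambda\to0$. Completing the square,
\begin{equation}\label{square}
\Phi(y):=Q_c(y)+\frac{y^2}{2\Delta}=\min_w\Big\{\min(F(w),c)+\frac{\lambda w^2}2+\frac{(y-\lambda\Delta w)^2}{4\lambda\Delta}\Big\}.
\end{equation}
By \eqref{variational}, $\Phi\ge J$ once $J<c$. In particular $Q_c(0)\ge J$, which takes care of coordinates of variance zero. By \eqref{BL}, it suffices to prove $\E e^{-pQ_c(\sqrt{\Delta/p}\,Z)}\le e^{-pJ}$ for all $p\ge1$, that is,
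$$\int e^{-p(\Phi(y)-J)}dy\le\int e^{-py^2/(2\Delta)}dy.$$
Comparing the Lebesgue measures of sublevel sets, this is the same as
\begin{equation}\label{levels}
\int_0^\infty e^{-ps}d(s)\,ds\ge0,\qquad\text{where } d(s)=2\sqrt{2\Delta s}-\big|\{\Phi\le J+s\}\big|.
\end{equation}

Let $s_0=\min(c/3,1/100)$. For $s\ge s_0$, the bound $\Phi(y)\ge y^2/(2\Delta)$ gives
$$d(s)\ge-J\sqrt{2\Delta/s_0}=-o(1).$$
Now let $s\le s_0$, so that $J+s<c$. The function $F(w)+\lambda w^2/2$ is convex in $w^2$, so the positive $w$ at which it is at most $J+s$ form an interval $[w_-,w_+]$. By \eqref{square}, the set $\{\Phi\le J+s\}$ lies within distance $2\sqrt s$ of $\pm\lambda\Delta[w_-,w_+]$. Since $\lambda\Delta\le1$ and $\sqrt{2\Delta}\ge\sqrt{2/\lambda}-1$,
\begin{equation}\label{width}
d(s)/2\ge\sqrt{2s/\lambda}-(w_+-w_-)-5\sqrt s.
\end{equation}
From $F\ge U\ge0$ we also have
\begin{equation}\label{ends}
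w_-\ge\sqrt{2\log\frac1{J+s}},\qquad w_+\le\sqrt{\frac{2(J+s)}\lambda}\le\sqrt{\frac{2s}\lambda}+\frac J{\sqrt{2\lambda s}}.
\end{equation}

If $J\le s\le s_0$, these give
$$d(s)/2\ge\sqrt{2\log\frac1{2s}}-\frac J{\sqrt{2\lambda s}}-\frac12.$$
The right side is at least $(1-2^{-1/2}-o(1))\sqrt\ell$ for $s\le\sqrt\lambda$, and at least $\sqrt{2\log50}-\frac12-o(1)$ for $s\ge\sqrt\lambda$. Hence $d\ge1$ on $[J,s_0]$.

If $s\le J$, put $z=s/\lambda\le(1+o(1))\ell$ and use the variable $t=w^2/2-\log(1+1/\lambda)$. The derivative of $F(w)+\lambda w^2/2$ with respect to $t$ is $\lambda-\lambda/((1+\lambda)e^t-\lambda)$. It is at least $\lambda(1-e^{-t})$ for $t\ge0$, and at most that for $t\le0$. Therefore
$$F(w)+\lambda w^2/2-J\ge\lambda(t+e^{-t}-1).$$
The last bracket is at least $t^2/2$ for $t\le0$ and at least $t^2/(2+t)$ for $t\ge0$. So on $[w_-,w_+]$ we have $-\sqrt{2z}\le t\le\sqrt{2z}+z$. By \eqref{ends}, $w_-\ge(1-o(1))\sqrt{2\ell}$, and thus
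$$w_+-w_-\le\frac{2\sqrt{2z}+z}{w_-}\le\big(\tfrac12+o(1)\big)\sqrt{2z}.$$
By \eqref{width}, $d\ge0$ on $[0,J]$.

Altogether, the integral in \eqref{levels} is at least $e^{-ps_0}\big(s_0-J-o(1)/p\big)$. For small $\lambda$ this is positive for all $p\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlem}]
Take $c$, and $\theta_x,h_x$ for each vertex $x$, from Lemma \ref{real}. Since $h_x\le\Lambda_x$, the even case of Lemma \ref{meanfield} with $L=K_1$ and $\Delta=\frac12$ gives
$$\E\prod_x|1-\theta_xU(y_x+i\chi_x)|\le e^{-\sum_xh_x(y_x)}\qquad\text{for all }y\in\R^V.$$
Next apply Lemma \ref{meanfield} to the functions $h_x(y_x+\cdot)$, with $L=K_2$ and $\Delta=2$. By \eqref{compensation},
$$\E e^{-\sum_xh_x(y_x+\xi_x)}\le e^{-\sum_xQ_c(y_x)}\qquad\text{for all }y\in\R^V.$$
Lemmas \ref{representation} and \ref{slow} now yield $q_\lambda(P)\le\E e^{-\sum_xQ_c(\zeta_x)}\le e^{-nJ(\lambda)}$. Since $c$ is absolute, so is the required bound on $\lambda$.
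\end{proof}

\section{Proof of the bounded degree Theorem}

Let $\gamma=(D-1)/(D-2)\le2$. This is the expected number of visits to the starting point for the walk on the $D$-regular tree.

\begin{proof}[Proof of the lower bound in Theorem \ref{degthm}]
Fix $1<\gamma_2<\gamma_1<\gamma$. Let $P$ be the walk on a graph with degrees $d_x\le D$, let $k=\lfloor Cn\rfloor+1$, and define $S$ and $\Gamma$ as above for the chain $P_k$. For a constant $M\ge5$ let $\sigma_x$ be the diagonal entries of $\min(\Gamma,M)$.

We first bound $\sigma_x$ from below. Put $\varphi(y)=(D-1)^{-\operatorname{dist}(x,y)}$ and $f(y)=\sqrt{d_y}\,\varphi(y)$. At most $d_x(D-1)^j$ edges join the spheres of radii $j$ and $j+1$ around $x$. Summing geometric series gives
$$\sum_{\text{edges }yz}(\varphi(y)-\varphi(z))^2\le d_x/\gamma,\qquad|f|^2\le\tfrac52d_x.$$
The first sum equals $\langle f,(\Id-S_0)f\rangle$, where $S_0$ is the normalized adjacency matrix, and $\|S-S_0\|\le\lambda+2/k$. Since $\min(\Gamma,M)\ge(\Id-S+\Id/M)^{-1}$, Cauchy--Schwarz gives
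$$\sigma_x\ge\frac{f(x)^2}{\langle f,(\Id-S+\Id/M)f\rangle}\ge\Big(\frac1\gamma+\frac52\Big(\lambda+\frac2k+\frac1M\Big)\Big)^{-1}.$$
Fix $M$ so large that $\sigma_x\ge\gamma_1$ for all small $\lambda$ and large $k$.

Now let $\xi,\zeta$ be independent Gaussian vectors with covariances $\min(\Gamma,M)-\frac12\Id$ and $\max(\Gamma-M,0)$. Then $\E\prod_{x\in B}e^{-(\xi_x+\zeta_x)^2}=\det(2\Gamma_B)^{-1/2}$. By \eqref{det} and the expansion in Lemma \ref{representation}, with $\theta_x=2^{-1/2}$,
$$q_\lambda(P_k)\le\E\prod_x\big(1-e^{-(\xi_x+\zeta_x)^2}\big).$$
Apply \eqref{BL} to $\xi$ with $\Delta=M$, so that $1\le p_x\le2M$. We have
$$\E e^{-(y+\xi_x)^2}=(2\sigma_x)^{-1/2}e^{-y^2/(2\sigma_x)},$$
and $(1-u)^{p_x}\le1-u$ for $u\in[0,1]$. Hence
$$q_\lambda(P_k)\le\E\exp\Big(-\sum_x(2M)^{-3/2}e^{-\zeta_x^2/(2\gamma_1)}\Big).$$
As $\gamma_2<\gamma_1$, there is $c=c(M,\gamma_1,\gamma_2)>0$ such that for all $y$,
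$$(2M)^{-3/2}e^{-y^2/(2\gamma_1)}\ge\min\big(F(y/\sqrt{\gamma_2}),c\big)\ge Q_c(y/\sqrt{\gamma_2}).$$
Since $M\ge5$, the covariance of $\zeta/\sqrt{\gamma_2}$ is at most $(\frac1{\gamma_2\lambda}-2)\Id$ for small $\lambda$. Lemma \ref{slow} then gives $q_\lambda(P_k)\le e^{-nJ(\gamma_2\lambda)}$. For large $C$ we may take $\gamma_2\lambda=e^{-C/\gamma_2}$. Lemma \ref{closing} and $\pi(v)\ge n^{-2}$ show that
$$\alpha_D(C)\ge J(\gamma_2\lambda)-C\lambda\ge e^{-C/\gamma_2}.$$
Finally, $\gamma_2$ was arbitrarily close to $\gamma$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{degthm}]
Take a sequence of $D$-regular graphs whose girth tends to infinity, and for which all eigenvalues of $P$ but the top one are bounded away from $\pm1$. Such graphs exist. A random $D$-regular graph has the second property with probability tending to $1$ \cite{Fr}, and its girth exceeds any given number with probability bounded away from zero \cite{B}.

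Let $\tau_x$ be the hitting time of $x$ for the walk run in continuous time at rate $1$. We use two facts about reversible chains \cite[Chapters 2 and 3]{AF}, the second due to Aldous and Brown:
$$\pi(x)\,\E_\pi\tau_x=\sum_{t\ge0}\big(P^t(x,x)-\pi(x)\big),\qquad
\sup_t\big|\P_\pi(\tau_x>t)-e^{-t/\E_\pi\tau_x}\big|\le\frac{t_{\rm rel}}{\E_\pi\tau_x}.$$
Here $t_{\rm rel}$ is the inverse spectral gap. By dominated convergence, $\E_\pi\tau_x=(\gamma+o(1))n$ uniformly in $x$.

Put $\eps=e^{-(C-2)/\gamma}$. At time $(C-2)n$ the expected number of unvisited vertices is $(\eps+o(1))n$, and with probability $1-o(1)$ there have been at most $(C-1)n$ jumps. So with probability at least $\frac12$, the discrete walk misses at most $3\eps n$ vertices in its first $\lfloor(C-1)n\rfloor$ steps.

Let $r=\lceil\log_2(1/\eps)\rceil=O(C)$ and take a maximal set $N$ of vertices at pairwise distances greater than $2r$. Balls of radius $r$ contain at least $2^r$ vertices, so $|N|\le\eps n$. Every vertex is within distance $2r$ of $N$, so $N$ can be connected by $|N|-1$ paths of length at most $4r+1$. Hence, on the event above, some tree with $O(C\eps n)$ edges contains the current position and all the missed vertices.

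For large $C$ a depth first tour of this tree takes at most $n$ steps, and the walk follows it with probability at least $D^{-O(C\eps n)}$. Thus $\alpha_D(C)=O(Ce^{-C/\gamma}\log D)$.
\end{proof}

\medskip
\noindent{\bf Legend:}

\medskip
\noindent\begin{tabular}{ll}
$q_\lambda(P)$ & the probability that the loop soup covers $V$\\
$S$, $\Gamma$ & the symmetrized form of $P/(1+\lambda)$, and $(\Id-S)^{-1}$\\
$K_1,K_2,K_3$ & the negative, bounded and remaining parts of $\Gamma-\Id$\\
$a,b,a',b'$ & diagonal entries of $K_1,K_2,K_1^2,K_2^2$\\
$\delta$ & the net variance $b-a$\\
$U$, $F$ & $e^{-y^2/2}$ and $-\log(1-e^{-y^2/2})$\\
$Q_c$ & the potential left after integrating out $\chi$ and $\xi$
\end{tabular}

\end{document}
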